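\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dive}{\operatorname{div}}

\begin{document}

\title[The Prescribed Jacobian Inequality via Convex Potentials]
{Bi-Sobolev Solutions to the Prescribed Jacobian Inequality via Convex Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fischer and Kneuss proved that on a planar $C^{1,1}$ domain the inequality $\det\nabla\phi\geq f$, with $0\leq f\in L^p$ of mean less than one, is solved by a homeomorphism which fixes the boundary and lies in $W^{1,q}$ together with its inverse, for any $1<q<(p+1)/2$. We give a short proof of this theorem and of its bi-Lipschitz counterpart for bounded $f$. Each level set of the datum is stretched by the gradient of a convex function, found by an elementary minimization. As Hessians of convex functions cannot cancel, these gradients may simply be added. The argument works in every dimension $d\geq 2$, for $q<1+(p-1)/d$, and the inverse of the solution is Lipschitz.
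\end{abstract}
\maketitle

\section{Introduction}

To prescribe how a deformation $\phi$ of a bounded domain $\Omega\subset\R^d$ distorts volume, while the boundary is held in place, is to solve
\begin{align*}
\det\nabla\phi=f\quad\text{in }\Omega,\qquad \phi=\id\quad\text{on }\partial\Omega.
\end{align*}
For positive $f$ of mean one, the theory goes back to Moser \cite{Moser} in the smooth case and to Dacorogna and Moser \cite{DM} in the H\"older case. Rough data behave differently. Rivi\`ere and Ye \cite{RY} found H\"older continuous generalized solutions for bounded data, but bi-Lipschitz solutions may fail to exist even for continuous $f$, by the examples of Burago and Kleiner \cite{BK} and McMullen \cite{McM}. Recently Suragan \cite{Sur} constructed a continuous, sign-changing $f$ which is not the Jacobian of any $W^{1,d}_{loc}$ map.

Fischer and Kneuss \cite{FK} showed that much more can be said about the prescribed Jacobian \emph{inequality}
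\begin{subequations}\label{problem}
\begin{align}
\det\nabla\phi&\geq f&&\text{in }\Omega,\label{ineq}\\
\phi&=\id&&\text{on }\partial\Omega.
\end{align}
\end{subequations}
For a bounded connected planar $C^{1,1}$ domain and $f\geq0$ with $\int_\Omega f\,dx<|\Omega|$, they obtained the following results:
\begin{itemize}
\item If $f\in L^p(\Omega)$ and $1<q<(p+1)/2$, then \eqref{problem} is solved by a homeomorphism $\phi$ of $\overline\Omega$ with $\phi,\phi^{-1}\in W^{1,q}$.
\item If $f\in L^\infty(\Omega)$, then \eqref{problem} has a bi-Lipschitz solution.
\end{itemize}
For $q<2$, they understand \eqref{ineq} as an inequality for the distributional Jacobian
\begin{align*}
\mathcal J_\phi[\eta]:=-\frac1d\int_\Omega\langle\adj\nabla\phi\cdot\phi,\nabla\eta\rangle\,dx,\qquad\eta\in C^\infty_{cpt}(\Omega).
\end{align*}

Their proof, the only one we know of, starts from the covering of a planar set by Lipschitz strips due to Alberti, Cs\"ornyei, and Preiss \cite{ACP}. The strips are made disjoint and then widened. The boundary values of the resulting map of the square are corrected, and the construction is transferred to measurable sets by a weak limit and to $\Omega$ by a decomposition into curved quadrilaterals. For $f\in L^p$, infinitely many such maps are composed, each adapted to its predecessors.

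The present paper gives a proof without any of these steps. Its core is Theorem~\ref{thm.stretch}: for a bounded measurable set $M$ and $\lambda>0$, there is a $\lambda$-Lipschitz gradient $T$ of a convex function with
\begin{align*}
|T|\leq C(\lambda|M|)^{1/d},\qquad\det(\Id+\nabla T)\geq1+\lambda\quad\text{a.\,e.\ on }M.
\end{align*}
The determinant is monotone on positive definite matrices, so adding further fields of this kind cannot undo the stretching of $M$. Hence all level sets of the datum can be treated independently, and for small data the solution is a single series $\id+\sum\chi_jT_{jk}$. Here the cutoffs $\chi_j$ enforce the boundary condition. Two changes of variables make a general datum small: an explicit one near the boundary, and Moser's flow in the interior.

Several ingredients have a history. From \cite{FK} we take the ideas of sorting points by the size of $f$, of stretching a boundary layer, and of using the smooth theory to make the datum small. The functional that produces $T$ is the dual functional of optimal transport, which Gangbo \cite{Gangbo} minimized to prove Brenier's theorem \cite{Brenier}. We restrict it to uniformly convex potentials; restrictions of this kind are used for other purposes in statistics, see \cite{HR}. The closest result to Theorem~\ref{thm.stretch} is in G\'asp\'ar's solution of Laczkovich's problem \cite[Sections 2 and 3]{Gaspar}, which uses proximal maps of Lipschitz convex functions and Brouwer's fixed point theorem. His covering estimate gives essentially the case $\lambda=1$. Multiplying that field by $\lambda$ leads to the bound $C\lambda|M|^{1/d}$ in place of $C(\lambda|M|)^{1/d}$, which would make our series summable only for $p>d$. For other constructions that expand small sets, see \cite{BSS,DMM}. Apart from Moser's argument, which we recall, none of these results is used below.

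\smallskip
{\bf Notation.}
\begin{itemize}
\item $|M|$ is the Lebesgue measure of $M$, and $\omega_d$ is that of the unit ball.
\item For matrices, $|A|$ is the operator norm and $\adj A$ the adjugate. Inequalities between symmetric matrices are those between quadratic forms.
\item $\delta(x):=\operatorname{dist}(x,\R^d\setminus\Omega)$ and $\alpha:=(p-1)/d$.
\item The constant $C$ may change from line to line.
\end{itemize}

\section{Main results}

For $d=2$, the next two theorems contain the existence theorems of \cite{FK}.

\begin{theorem}\label{thm.Lp}
Let $\Omega\subset\R^d$, $d\geq2$, be a bounded connected domain of class $C^{1,1}$. Let $1<p<\infty$, and let $f\in L^p(\Omega)$ satisfy $f\geq0$ and $\int_\Omega f\,dx<|\Omega|$. Then there is a homeomorphism $\phi:\overline\Omega\to\overline\Omega$ with Lipschitz inverse such that $\phi=\id$ on $\partial\Omega$,
\begin{align*}
\phi\in W^{1,q}(\Omega;\R^d)\quad\text{for all }1\leq q<1+\frac{p-1}{d},
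\end{align*}
and $\det\nabla\phi\geq f$ a.\,e.\ in $\Omega$. Moreover, $\mathcal J_\phi[\eta]=\int_\Omega\eta\det\nabla\phi\,dx$ for all $\eta\in C^\infty_{cpt}(\Omega)$, so that \eqref{ineq} also holds in the distributional sense.
\end{theorem}

\begin{theorem}\label{thm.Linfty}
If in addition $f\in L^\infty(\Omega)$, then $\phi$ can be chosen bi-Lipschitz.
\end{theorem}

\begin{remark}
As observed in \cite{FK}, one cannot ask for $\phi\in C^1(\overline\Omega)$. Let $f=2$ on a dense open set of measure less than $|\Omega|/2$, and $f=0$ elsewhere. A $C^1$ solution would have $\det\nabla\phi\geq2$ everywhere, although its Jacobian has mean one.
\end{remark}

Both theorems are deduced from the following statement, in which neither a domain nor a boundary condition appears. It is proved in Section~\ref{sec.stretch}.

\begin{theorem}\label{thm.stretch}
Let $M\subset\R^d$ be bounded and measurable, and let $\lambda>0$. Then there is a Lipschitz map $T:\R^d\to\R^d$, the gradient of a convex function, such that
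\begin{align}
|T|&\leq(\lambda|M|/\omega_d)^{1/d}&&\text{in }\R^d,\label{T.sup}\\
0\leq\nabla T&\leq\lambda\Id&&\text{a.\,e.\ in }\R^d,\label{T.lip}\\
\det(\Id+\nabla T)&\geq1+\lambda&&\text{a.\,e.\ on }M.\label{T.det}
\end{align}
\end{theorem}

\section{The case of $L^p$ data}\label{sec.Lp}

Given $p>1$ and $0<\theta<1$, we measure the size of a measurable function $h:\Omega\to[0,\infty)$ by
\begin{align*}
\mathcal N(h):=\int_{\{h>\theta\}}h^p\,\delta^{-d}\,dx.
\end{align*}
We first solve the problem when this quantity is small.

\begin{proposition}\label{prop.small}
Let $\Omega\subset\R^d$ be bounded and open. There is $c=c(d,p,\theta)>0$ with the following property. If $\mathcal N(h)\leq c$, there is a homeomorphism $\Phi\in W^{1,1}(\Omega;\R^d)$ of $\overline\Omega$ with Lipschitz inverse such that $\Phi=\id$ on $\partial\Omega$ and $\det\nabla\Phi\geq h$ a.\,e. Furthermore:
\begin{itemize}
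\item[(a)] For $1\leq q<1+\alpha$ and $s\geq0$ we have $\int_\Omega|\nabla\Phi|^q\delta^{-s}\,dx\leq C\int_\Omega\delta^{-s}\,dx$.
\item[(b)] There are Lipschitz maps $\Phi_n$ such that $\Phi_n\to\Phi$ uniformly, $\nabla\Phi_n\to\nabla\Phi$ a.\,e., and $\sup_n\big(|\adj\nabla\Phi_n|+|\det\nabla\Phi_n|\big)\in L^1(\Omega)$.
\item[(c)] If $h\in L^\infty(\Omega)$ and $h\leq\theta$ a.\,e.\ near $\partial\Omega$, then $\Phi$ is Lipschitz.
\end{itemize}
\end{proposition}

\begin{proof}
\textit{Step 1 (definition of $\Phi$).}
Let $\chi:\R\to[0,1]$ be $2$-Lipschitz, equal to $1$ on $[1,2]$ and to $0$ outside $[\frac12,4]$. For integers $j$ and $k\geq1$, put
\begin{gather*}
\chi_j:=\chi(2^j\delta),\qquad S_j:=\{\tfrac12\leq2^j\delta\leq4\},\\
M_{jk}:=\{1\leq2^j\delta<2\}\cap\{2^{k-1}\theta<h\leq2^k\theta\}.
\end{gather*}
We only consider those $j$ with $S_j\neq\emptyset$; they are bounded from below. The function $\chi_j$ is supported in $S_j$ and satisfies $|\nabla\chi_j|\leq2^{j+1}$. No point lies in more than four of the $S_j$, and the sets $M_{jk}$ partition $\{h>\theta\}$.

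Let $T_{jk}$ be given by Theorem~\ref{thm.stretch} for $M=M_{jk}$ and $\lambda=2^k$. Chebyshev's inequality gives $|M_{jk}|\leq Cc\,2^{-jd-kp}$, so by \eqref{T.sup}
\begin{align}\label{Tjk}
|T_{jk}|\leq Cc^{1/d}\,2^{-j-k\alpha},
\end{align}
with $C=C(d,p,\theta)$. Hence the series
\begin{align*}
\Phi:=\id+\sum_{j,k}\chi_jT_{jk}
\end{align*}
converges uniformly on $\R^d$, and $\Phi=\id$ outside $\Omega$. Under the assumptions of (c), all but finitely many $M_{jk}$ are null sets, so the sum is finite by \eqref{T.sup}. This proves (c).

\smallskip
\textit{Step 2 (the gradient).}
Termwise differentiation gives $\Id+P+E$, where
\begin{align*}
P:=\sum_{j,k}\chi_j\nabla T_{jk},\qquad E:=\sum_{j,k}T_{jk}\otimes\nabla\chi_j.
\end{align*}
Fix $\epsilon\in(0,\frac12]$ with $(1-\epsilon)^d\geq\theta$. By \eqref{Tjk}, we can choose $c$ so small that
\begin{align}\label{E.small}
\sum_{j,k}|T_{jk}|\,|\nabla\chi_j|\leq Cc^{1/d}\leq\epsilon\quad\text{a.\,e.}
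\end{align}
The norm of a positive semidefinite matrix is at most its trace. Thus \eqref{T.lip} and \eqref{Tjk} yield
\begin{align*}
\int|\chi_j\nabla T_{jk}|^q\,dx&\leq2^{k(q-1)}\int\chi_j\dive T_{jk}\,dx\\
&=-2^{k(q-1)}\int\nabla\chi_j\cdot T_{jk}\,dx\leq C\,2^{k(q-1-\alpha)}|S_j|.
\end{align*}
For $q<1+\alpha$ the $L^q$ norms are therefore summable in $k$, and $\int|\sum_k\chi_j\nabla T_{jk}|^q\,dx\leq C|S_j|$. As the $S_j$ have bounded overlap,
\begin{align}\label{P.Lq}
\int_\Omega|P|^q\delta^{-s}\,dx\leq C\sum_j2^{js}|S_j|\leq C\int_\Omega\delta^{-s}\,dx.
\end{align}
Let $\Phi_n,P_n,E_n$ be obtained by summing only over $j,k\leq n$. Then $\Phi_n$ is Lipschitz and
\begin{align}\label{partial}
\nabla\Phi_n=\Id+P_n+E_n,\qquad0\leq P_n\leq P,\qquad|E_n|\leq\epsilon.
\end{align}
By \eqref{P.Lq} with $s=0$ and dominated convergence, $\nabla\Phi_n\to\Id+P+E$ a.\,e.\ and in $L^q(\Omega)$. So $\nabla\Phi=\Id+P+E$, and (a) follows from \eqref{E.small} and \eqref{P.Lq}.

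\smallskip
\textit{Step 3 (invertibility).}
By \eqref{partial}, $e\cdot\nabla\Phi_n\,e\geq\frac12|e|^2$ a.\,e.\ in $\R^d$ for all vectors $e$. Integrating along segments and letting $n\to\infty$, we get
\begin{align*}
|\Phi(x)-\Phi(y)|\geq\tfrac12|x-y|\quad\text{for all }x,y\in\R^d.
\end{align*}
Thus $\Phi$ is injective and its image is closed. The image is also open, by invariance of domain. So $\Phi$ is a homeomorphism of $\R^d$ with Lipschitz inverse. It fixes every point outside $\Omega$, and hence maps $\Omega$ onto $\Omega$.

\smallskip
\textit{Step 4 (the determinant).}
Write $\nabla\Phi=(\Id+P)\big(\Id+(\Id+P)^{-1}E\big)$. The second factor is within distance $\epsilon$ of $\Id$, so that
\begin{align}\label{det.compare}
\theta\det(\Id+P)\leq\det\nabla\Phi\leq2^d\det(\Id+P).
\end{align}
On $\{h\leq\theta\}$ this gives $\det\nabla\Phi\geq\theta\geq h$. On $M_{jk}$ we have $\chi_j=1$, hence $P\geq\nabla T_{jk}$, and \eqref{T.det} gives $\det\nabla\Phi\geq2^k\theta\geq h$.

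It remains to prove (b). The bounds \eqref{det.compare} hold equally for $\Phi_n$ and $P_n$. Since $\Phi_n-\id$ has compact support in $\Omega$, we have $\int_\Omega\det\nabla\Phi_n\,dx=|\Omega|$, and Fatou's lemma shows that $\det(\Id+P)\in L^1(\Omega)$. Finally $|(\nabla\Phi_n)^{-1}|\leq2$, so
\begin{equation*}
|\adj\nabla\Phi_n|\leq2\det\nabla\Phi_n\leq2^{d+1}\det(\Id+P).\qedhere
\end{equation*}
\end{proof}

Next, a smooth change of variables turns finiteness of $\mathcal N$ into smallness.

\begin{lemma}\label{lem.moser}
Let $\Omega$ be bounded, open and connected. Let $F\geq0$ satisfy $\int_\Omega F\,dx<\theta|\Omega|$ and $\mathcal N(F)<\infty$. For every $c>0$ there is a smooth diffeomorphism $\psi$ of $\Omega$, equal to the identity outside a compact subset, such that $h:=(F\circ\psi)\det\nabla\psi$ satisfies $\mathcal N(h)\leq c$.
\end{lemma}

\begin{proof}
\textit{Step 1 (approximation).}
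Choose a connected open set $U\Subset\Omega$ so large that $\int_\Omega F\,dx<\theta|U|$ and that $\Omega\setminus U$ contributes at most $c/2$ to $\mathcal N(F)$. Note that $F\in L^p(U)$. Let $a\in(0,1]$ be such that $b:=F/\theta+a-1$ has mean zero on $U$. Cutting off and mollifying, we find $b_n\in C^\infty_{cpt}(U)$ with $b_n\geq a-1$ and $b_n\to b$ in $L^1(U)$. Fix $\zeta\in C^\infty_{cpt}(U)$ of integral one and put $g_n:=1+b_n-\zeta\int b_n\,dx$. Then $g_n-1\in C^\infty_{cpt}(U)$ has integral zero, and $g_n\geq a/2$ for large $n$. Since $g_n\to F/\theta+a$ in $L^1(U)$, the measure of $A_n:=U\cap\{F>\theta g_n\}$ tends to zero.

\smallskip
\textit{Step 2 (Moser's flow \cite{Moser}).}
Let $g=g_n$ with $n$ large. On a connected open set, a test function of integral zero is the divergence of a smooth compactly supported field \cite[Theorem 17.30]{Lee}. So $g-1=\dive X$ with $X\in C^\infty_{cpt}(U;\R^d)$. For $0\leq t\leq1$ let $\rho_t:=t+(1-t)g$, and let $\Theta_t$ be the flow of $X/\rho_t$. As $\partial_t\rho_t+\dive X=0$, the quantity $(\rho_t\circ\Theta_t)\det\nabla\Theta_t$ does not depend on $t$. Thus $\det\nabla\Theta_1=g$.

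Take $\psi:=\Theta_1^{-1}$, so that $h=(F/g)\circ\psi$. Then $h=F$ outside $U$, while
\begin{align*}
\int_{U\cap\{h>\theta\}}h^p\,dx=\int_{A_n}F^pg^{1-p}\,dx\leq(2/a)^{p-1}\int_{A_n}F^p\,dx.
\end{align*}
The last integral tends to zero and $\delta^{-d}$ is bounded on $U$. So $\mathcal N(h)\leq c$ for $n$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.Lp}]
\textit{Step 1 (reduction to small data).}
Fix $\theta\in(0,1)$ with $\int_\Omega f\,dx<\theta|\Omega|$. For a small $r>0$, let $\sigma$ move each point at distance $t\leq r$ from $\partial\Omega$ along the normal to the distance $\beta(t):=r(t/r)^{1+1/\alpha}$, and let it fix all other points. By Lemma~\ref{lem.collar} in the appendix, $\sigma$ is a Lipschitz homeomorphism of $\overline\Omega$ which fixes $\partial\Omega$ pointwise, is locally bi-Lipschitz in $\Omega$, and satisfies
\begin{align}\label{det.sigma}
C^{-1}\delta^{1/\alpha}\leq\det\nabla\sigma\leq C\delta^{1/\alpha}\quad\text{a.\,e.\ in }\Omega.
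\end{align}
Put $F:=(f\circ\sigma)\det\nabla\sigma$. Then $\int_\Omega F\,dx=\int_\Omega f\,dx$. Since $(\det\nabla\sigma)^{p-1}\leq C\delta^d$, we also have
\begin{align*}
\mathcal N(F)\leq C\int_\Omega(f\circ\sigma)^p\det\nabla\sigma\,dx=C\int_\Omega f^p\,dx<\infty.
\end{align*}
Let $\psi$ and $h$ be given by Lemma~\ref{lem.moser}, for the constant $c$ of Proposition~\ref{prop.small}. The map $\tau:=\sigma\circ\psi$ has all the properties just listed for $\sigma$, including \eqref{det.sigma}, and $h=(f\circ\tau)\det\nabla\tau$. With $\Phi$ from Proposition~\ref{prop.small}, we define
\begin{align*}
\phi:=\Phi\circ\tau^{-1}.
\end{align*}

\textit{Step 2 (conclusion).}
The map $\phi$ is a homeomorphism of $\overline\Omega$ with $\phi=\id$ on $\partial\Omega$, and $\phi^{-1}=\tau\circ\Phi^{-1}$ is Lipschitz. As $\tau$ is locally bi-Lipschitz, $\phi\in W^{1,1}_{loc}$ and $(\nabla\phi)\circ\tau=\nabla\Phi\,(\nabla\tau)^{-1}$ a.\,e. Therefore
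\begin{align*}
(\det\nabla\phi)\circ\tau\geq\frac{h}{\det\nabla\tau}=f\circ\tau,
\end{align*}
that is, $\det\nabla\phi\geq f$ a.\,e. As $\tau$ is Lipschitz, $|(\nabla\tau)^{-1}|\leq C/\det\nabla\tau$. For $1\leq q<1+\alpha$ we have $s:=(q-1)/\alpha<1$. So (a) and Lemma~\ref{lem.collar} give
\begin{align*}
\int_\Omega|\nabla\phi|^q\,dx&\leq C\int_\Omega|\nabla\Phi|^q(\det\nabla\tau)^{1-q}\,dx\\
&\leq C\int_\Omega|\nabla\Phi|^q\delta^{-s}\,dx\leq C\int_\Omega\delta^{-s}\,dx<\infty.
\end{align*}
Finally, the maps $\phi_n:=\Phi_n\circ\tau^{-1}$ are locally Lipschitz, and hence satisfy $\mathcal J_{\phi_n}[\eta]=\int_\Omega\eta\det\nabla\phi_n\,dx$. Since $\tau^{-1}$ is bi-Lipschitz near the support of $\eta$, property (b) lets us pass to the limit on both sides by dominated convergence.
\end{proof}

\section{The case of $L^\infty$ data}

\begin{proof}[Proof of Theorem \ref{thm.Linfty}]
We repeat the previous construction with $p=2$, but now take $\beta$ piecewise linear with positive slopes. Then $\sigma$ is bi-Lipschitz and $F$ is bounded. If the slope of $\beta$ near $0$ is small enough, then $F\leq\theta$ a.\,e.\ near $\partial\Omega$, and in particular $\mathcal N(F)<\infty$. The function $h$ from Lemma~\ref{lem.moser} is bounded and agrees with $F$ near $\partial\Omega$. By Proposition~\ref{prop.small}(c), $\Phi$ is bi-Lipschitz, and so is the solution $\phi=\Phi\circ\tau^{-1}$.
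\end{proof}

\section{Stretching a given set by the gradient of a convex function}\label{sec.stretch}

The idea is to transport $M$ as well as possible onto a ball of volume $\lambda|M|$, using only $\lambda$-Lipschitz maps. Where the Lipschitz bound is attained, one direction is stretched by $\lambda$. Where it is not, a comparison argument shows that volume is stretched by at least $\lambda$.

\begin{proof}[Proof of Theorem \ref{thm.stretch}]
If $|M|=0$, take $T=0$. Otherwise let $B$ be the closed ball centered at the origin with $|B|=\lambda|M|$. Let $R$ be its radius, and put $L:=\sup_{x\in M}|x|+R/\lambda$.

\smallskip
\textit{Step 1 (a minimization problem).}
Call $w:B\to\R$ \emph{admissible} if $w(y)-|y|^2/(2\lambda)$ is convex and $L$-Lipschitz. For such $w$, put
\begin{align*}
w^*(x):=\max_{y\in B}\big(x\cdot y-w(y)\big),\qquad I(w):=\int_Bw\,dy+\lambda\int_Mw^*\,dx.
\end{align*}
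The functional $I$ is continuous under uniform convergence. It does not change when a constant is added to $w$, because $|B|=\lambda|M|$. By the Arzel\`a--Ascoli theorem it has an admissible minimizer $w$.

For $x\in\R^d$, let $T(x)\in B$ be the point where the maximum defining $w^*(x)$ is attained. It is unique since $w$ is strictly convex. As $T$ takes values in $B$, \eqref{T.sup} holds.

\smallskip
\textit{Step 2 (the Lipschitz bound).}
For $x\in\R^d$ and $y\in B$, let
\begin{align*}
G(x,y):=w(y)+w^*(x)-x\cdot y-\frac{|y-T(x)|^2}{2\lambda}.
\end{align*}
The function $G(x,\cdot)$ is convex, vanishes at $T(x)$, and is at least $-|y-T(x)|^2/(2\lambda)$. So its one-sided directional derivatives at $T(x)$ are nonnegative, and therefore $G\geq0$. It follows that
\begin{align*}
0\leq G(x,T(x'))+G(x',T(x))=(x-x')\cdot\big(T(x)-T(x')\big)-\frac{|T(x)-T(x')|^2}{\lambda}.
\end{align*}
Thus $T$ is $\lambda$-Lipschitz, and $G$ is continuous. Since $T(x)$ is a subgradient of the convex function $w^*$ at $x$ and $T$ is continuous, $T=\nabla w^*$. This proves \eqref{T.lip}.

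\smallskip
\textit{Step 3 (the zeros of $G$).}
Let $M'$ be the set of $x\in M$ at which $T$ is differentiable and $\lambda$ is not an eigenvalue of $\nabla T(x)$. We claim that
\begin{align}\label{zeros}
x\in M'\quad\text{and}\quad G(x,y)=0\qquad\Longrightarrow\qquad y=T(x).
\end{align}
Let $e:=y-T(x)$ and $s\in[0,1]$. By convexity, $G(x,T(x)+se)=0$. Up to a term independent of $z\in B$,
\begin{align*}
w(z)-\Big(x+\frac{se}{\lambda}\Big)\cdot z\quad\text{equals}\quad G(x,z)+\frac{|z-T(x)-se|^2}{2\lambda},
\end{align*}
which is minimal at $z=T(x)+se$. Hence $T(x+se/\lambda)=T(x)+se$, and so $\nabla T(x)e=\lambda e$. As $x\in M'$, this forces $e=0$.

\smallskip
\textit{Step 4 (a competitor).}
Let $K\subset M'$ be compact and nonempty, and let $t>0$. Put
\begin{align*}
m(y):=\min_{x\in K}G(x,y),\qquad w_t:=w+\max\{t-m,0\}.
\end{align*}
Then $w_t$ is the pointwise maximum of $w$ and of the functions
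\begin{align}\label{paraboloids}
w(y)+t-G(x,y)=t+x\cdot y-w^*(x)+\frac{|y-T(x)|^2}{2\lambda},\qquad x\in K.
\end{align}
Each of these is $|y|^2/(2\lambda)$ plus an affine function of slope $x-T(x)/\lambda$, which has length at most $L$. So $w_t$ is admissible.

From $w_t\geq w$ we get $w_t^*\leq w^*$ everywhere. For $x\in K$, \eqref{paraboloids} gives $w_t(y)\geq t+x\cdot y-w^*(x)$ for all $y\in B$, that is, $w_t^*(x)\leq w^*(x)-t$. By minimality,
\begin{align*}
0\leq I(w_t)-I(w)\leq t\,|\{m<t\}|-\lambda t\,|K|.
\end{align*}
Divide by $t$ and let $t\to0$. Using \eqref{zeros} and then the area formula, we obtain
\begin{align*}
\lambda|K|\leq|\{m=0\}|\leq|T(K)|\leq\int_K\det\nabla T\,dx.
\end{align*}
Since $K$ was arbitrary, $\det\nabla T\geq\lambda$ a.\,e.\ on $M'$.

So at almost every point of $M$, the eigenvalues of $\nabla T$ are nonnegative, and either one of them equals $\lambda$ or their product is at least $\lambda$. In both cases \eqref{T.det} holds.
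\end{proof}

\appendix
\section{Moving points along the normals of a $C^{1,1}$ domain}

We record the standard facts about normal coordinates that were used to define $\sigma$.

\begin{lemma}\label{lem.collar}
Let $\Omega\subset\R^d$ be a bounded $C^{1,1}$ domain with inner unit normal $\nu$. Then $\int_\Omega\delta^{-s}\,dx<\infty$ for $s<1$. Moreover, the following holds for small $r>0$. Let $\beta$ be an increasing Lipschitz bijection of $[0,r]$ whose inverse is locally Lipschitz on $(0,r]$. Put
\begin{align*}
\sigma(z+t\nu(z)):=z+\beta(t)\nu(z)\quad\text{for }z\in\partial\Omega,\ 0\leq t\leq r,
\end{align*}
and $\sigma:=\id$ on $\{\delta\geq r\}$. Then $\sigma$ is a Lipschitz homeomorphism of $\overline\Omega$ which fixes $\partial\Omega$ pointwise, and
\begin{align*}
\tfrac14\beta'(\delta)\leq\det\nabla\sigma\leq4\beta'(\delta)\quad\text{a.\,e.\ in }\{0<\delta<r\}.
\end{align*}
Its inverse is locally Lipschitz in $\Omega$, and is Lipschitz if $\beta^{-1}$ is.
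\end{lemma}

\begin{proof}
The field $\nu$ is Lipschitz and $\Omega$ satisfies a uniform interior ball condition. So for small $r$, the Lipschitz map $N(z,t):=z+t\nu(z)$ satisfies $\delta(N(z,t))=t$ on $\partial\Omega\times[0,r]$. Taking nearest boundary points, we see that its image is $\overline\Omega\cap\{\delta\leq r\}$. For $x=N(z,t)$ and $x'=N(z',t')$ we have
\begin{align*}
|t-t'|\leq|x-x'|,\qquad|z-z'|\leq2|x-x'|+r\operatorname{Lip}(\nu)\,|z-z'|.
\end{align*}
Hence, for small $r$, the map $N$ is bi-Lipschitz. Its Jacobian is the determinant of $\Id+t\nabla\nu$ on the tangent space, and so lies in $[\frac12,2]$ for small $r$. In the coordinates $(z,t)$ we have $\delta=t$, and $\sigma^{\pm1}$ is the map $(z,t)\mapsto(z,\beta^{\pm1}(t))$. Since $\beta(0)=0$ and $\beta(r)=r$, all the assertions follow.
\end{proof}

\end{document}
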